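# Perfect Privacy by a Single Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variable $U$ is released about useful data $Y$ so as to maximize $I(Y;U)$, while the leakage $I(X;U)$ about private data $X$ is at most $\epsilon$. For finite alphabets, the main theorem of Rassouli and Gündüz states that a maximizer exists. It also states that, at $\epsilon=0$, the maximum is given by a linear program, $\mathrm{nul}(\mathbf P_{X|Y})+1$ released letters suffice, and every optimal posterior has at most $\mathrm{rank}(\mathbf P_{X|Y})$ nonzero entries. We prove this theorem from compactness and one perturbation, without the support lemma, Carathéodory's theorem, or polyhedral theory. The key observation is that the bound on the number of letters follows from the bound on the posteriors, applied to the pair $(Y,U)$ in place of $(X,Y)$. The bound on the posteriors is obtained for every $\epsilon\ge0$. Short proofs of the same authors' theorems on Gaussian data and on non-private information are also provided.

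## I. Introduction

Data that are worth sharing often depend on data that should stay hidden. Suppose that Alice holds useful data $Y$, which depend on a private attribute $X$, and that she sends Bob a randomized version $U$ of $Y$. She has *perfect privacy* if $U$ is independent of $X$. The question is how much Bob can then learn about $Y$, and how complicated the best release has to be.

With both utility and leakage measured by mutual information, this problem is an endpoint of the privacy funnel [2], and it is studied in [3]–[5]. The condition for a useful private release to exist goes back to Berger and Yeung [6]. Rassouli and Gündüz [1, Theorem 1] reduce the problem to a linear program (LP) and bound the size of its solution. That theorem is the subject of this paper.

The proof in [1] first bounds the released alphabet by the support lemma [7], a consequence of the Fenchel–Eggleston–Carathéodory theorem. It then decomposes each posterior into extreme points of a polytope, and finally identifies these points with basic feasible solutions. The same route is taken in [8] and summarized in [9]. Related problems are treated by convex envelopes in [10], [11], by extreme points of sets of measures in [12], and by Carathéodory's theorem in [13].

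The shortest argument known to us replaces the support lemma by the choice of a basic optimal solution of the LP. It still needs three polyhedral theorems (see [14]): a polytope is the convex hull of its vertices, vertices are basic feasible solutions, and an LP with an optimum has a basic one. Positive leakage then needs a separate argument.

The contributions of this paper are as follows.

### A. The main theorem (Section III)

- The theorem is proved without any of these geometric results. The tools are weak compactness of probability laws on a simplex, strict concavity of entropy, and a dimension count.
- The cardinality bound is deduced from the support bound by exchanging the roles of the variables. Hence, one perturbation proves both bounds.
- Attainment and the support bound are obtained for all $\epsilon\ge0$ and arbitrary release alphabets by the same argument.

### B. Two further theorems (Sections III and IV)

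- The Gaussian result [1, Theorem 2] is proved in a few lines.
- The comparison with non-private information [1, Theorem 3] is derived from an exact identity.

The ingredients are classical. The description of a release by the law of its posterior is due to Blackwell [15], and weak compactness is a standard way to obtain an optimal law (e.g., [12]). The perturbation is the construction of [6], also used in [1, Proposition 1], applied here conditionally on $U$. Perturbations are used to bound cardinalities in [16]. What we have not seen elsewhere is the deduction of the cardinality bound from the support bound.

**Notations.** The simplex of probability mass functions (pmfs) on a finite set $\mathcal Y$ is $\mathcal P(\mathcal Y)$. Its elements are column vectors, and $\mathbf p_Y$ is the pmf of $Y$. The matrix $\mathbf P_{X|Y}$ has columns $p_{X|Y}(\cdot|y)$. The null space of a matrix and its dimension are written $\mathrm{Null}(\cdot)$ and $\mathrm{nul}(\cdot)$. For a pmf $\mathbf t$, $\mathrm{supp}(\mathbf t)$ is its support and $H(\mathbf t)$ is its entropy in bits. For a random pmf $T$, $H(T)$ denotes this function evaluated at $T$, so it is a random variable.

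## II. System model and preliminaries

Let $(X,Y)$ take values in the finite set $\mathcal X\times\mathcal Y$, with letters of probability zero removed, and write $\mathbf P\triangleq\mathbf P_{X|Y}$. A *release* is a random variable $U$, on an arbitrary alphabet $\mathcal U$, such that $X-Y-U$ is a Markov chain. For $\epsilon\ge0$, let

$$
g_\epsilon(X,Y)\triangleq\sup_{\substack{X-Y-U\\ I(X;U)\le\epsilon}}I(Y;U). \tag{1}
$$

The *posterior* of a release is the random pmf $T\triangleq p_{Y|U}(\cdot|U)$. By the Markov property, the conditional pmf of $X$ given $U$ is $\mathbf PT$. Therefore,

$$
\mathbb E[T]=\mathbf p_Y,\qquad I(Y;U)=H(Y)-\mathbb E[H(T)],\qquad I(X;U)=H(X)-\mathbb E[H(\mathbf PT)], \tag{2}
$$

and $I(X;U)=0$ if and only if $\mathbf PT=\mathbf p_X$ almost surely (a.s.).

Conversely, every random pmf $T$ with mean $\mathbf p_Y$ is the posterior of a release. To see this, draw $T$, draw $Y$ from $T$, draw $X$ from $p_{X|Y}(\cdot|Y)$, and set $U=T$. Hence, (1) is an optimization over the law of $T$.

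We use the following form of the Helly–Prokhorov selection theorem [17, Theorem 5.1]. *Every sequence of probability laws on a compact subset of $\mathbb R^n$ has a subsequence along which the expectation of every continuous function converges to its expectation under one probability law on that set.*

**Definition 1.** A pmf $\mathbf t\in\mathcal P(\mathcal Y)$ is *basic* for $\mathbf P$ if the columns of $\mathbf P$ indexed by $\mathrm{supp}(\mathbf t)$ are linearly independent.

The pmfs allowed as posteriors under perfect privacy form the set

$$
\mathbb S_{X,Y}\triangleq\{\mathbf t\in\mathcal P(\mathcal Y)\mid \mathbf P\mathbf t=\mathbf p_X\}.
$$

A basic point of $\mathbb S_{X,Y}$ is determined by its support, because a linear system with independent columns has at most one solution. There are thus finitely many basic points, which we denote by $\mathbf p_1,\dots,\mathbf p_K$.

## III. Output perturbation model

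The following is [1, Theorem 1], with the support bound stated for every $\epsilon$.

**Theorem 1.** *For every pair $(X,Y)$ with finite alphabets, the following hold.*

1. *For every $\epsilon\ge0$, the supremum in (1) is attained.*

2. *For every $\epsilon\ge0$, the posterior $T$ of every maximizer is a.s. basic. In particular,*
$$
|\mathrm{supp}(T)|\le\mathrm{rank}(\mathbf P)\quad\text{a.s.}
$$
*For a discrete maximizer, this holds at every letter of positive probability.*

3. *We have*
$$
g_0(X,Y)=H(Y)-\min\Big\{\sum_{i=1}^K w_iH(\mathbf p_i)\ \Big|\ \mathbf w\ge0,\ \sum_{i=1}^K w_i\mathbf p_i=\mathbf p_Y\Big\}, \tag{3}
$$
*and every solution $\mathbf w$ of this LP gives the optimal mapping $p_{U|Y}(i|y)=w_i\,\mathbf p_i(y)/p_Y(y)$.*

4. *For $\epsilon=0$, some maximizer has $|\mathcal U|\le\mathrm{nul}(\mathbf P)+1$.*

*Proof.* **1)** Take feasible releases whose utilities tend to $g_\epsilon(X,Y)$, and apply the selection theorem to the laws of their posteriors. The functions $\mathbf t$, $H(\mathbf t)$ and $H(\mathbf P\mathbf t)$ are continuous on $\mathcal P(\mathcal Y)$. By (2), the limit law has mean $\mathbf p_Y$, leakage at most $\epsilon$, and utility $g_\epsilon(X,Y)$.

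**2)** Let $\mathcal B\subseteq\mathcal Y$ index linearly dependent columns of $\mathbf P$. Choose $\mathbf z\ne\mathbf 0$, vanishing outside $\mathcal B$, with $\mathbf P\mathbf z=\mathbf 0$ and all entries in $[-1,1]$. The entries of $\mathbf z$ sum to zero, since each column of $\mathbf P$ sums to one. With a fair sign $\sigma\in\{-1,1\}$ independent of $T$, set

$$
T'\triangleq T+\sigma\Big(\min_{y\in\mathcal B}T(y)\Big)\mathbf z. \tag{4}
$$

Then $T'$ is a random pmf with $\mathbb E[T']=\mathbf p_Y$ and $\mathbf PT'=\mathbf PT$, so it is the posterior of a release with the same leakage. By strict concavity, $\mathbb E[H(T')\mid T]\le H(T)$, with strict inequality when $\mathcal B\subseteq\mathrm{supp}(T)$. As $T$ is optimal, this event has probability zero. There are finitely many sets $\mathcal B$, so $T$ is a.s. basic.

**3)** By parts 1 and 2, a maximizer exists at $\epsilon=0$, and its posterior lies in $\{\mathbf p_1,\dots,\mathbf p_K\}$ a.s. The weights $w_i=\Pr\{T=\mathbf p_i\}$ are feasible for the LP and have cost $H(Y)-g_0(X,Y)$.

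Conversely, summing the coordinates of the constraint shows that any feasible $\mathbf w$ is a pmf. The stated mapping then has posterior $\mathbf p_i$ with probability $w_i$. It is perfectly private, and its utility is $H(Y)$ minus the cost of $\mathbf w$. This proves (3) and the optimality of the mapping.

**4)** Let $U$ be the finite release given by a solution $\mathbf w$ of the LP, with unused letters removed. The columns of $\mathbf P_{Y|U}$ are the $\mathbf p_i$ with $w_i>0$. Apply parts 1 and 2, at $\epsilon=0$, to the pair $(Y,U)$, with $Y$ as the private data and $U$ as the useful data. The resulting posterior is a random pmf $W$ on $\mathcal U$ with $\mathbb E[W]=\mathbf w$ such that, a.s.,

$$
\sum_iW_i\,\mathbf p_i=\mathbf p_Y\qquad\text{and}\qquad\{\mathbf p_i\mid W_i>0\}\text{ is linearly independent}. \tag{5}
$$

By the first property, $W$ is a.s. feasible for the LP. Its expected cost is the cost of $\mathbf w$, which is the minimum, so $W$ is a.s. optimal. Fix an optimal realization satisfying (5). The vectors $\mathbf p_i$ that it uses are independent and lie in $\mathrm{Span}\{\mathbf p_Y\}+\mathrm{Null}(\mathbf P)$. Hence, there are at most $\mathrm{nul}(\mathbf P)+1$ of them. ∎

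**Remark 1.** The LP in [1] is indexed by the extreme points of $\mathbb S_{X,Y}$, and it is the same LP as (3). If a basic $\mathbf t\in\mathbb S_{X,Y}$ is the midpoint of two points of $\mathbb S_{X,Y}$, both are supported within $\mathrm{supp}(\mathbf t)$, so both equal $\mathbf t$ by independence of the columns. If $\mathbf t$ is not basic, then (4) with $T=\mathbf t$ and $\mathcal B=\mathrm{supp}(\mathbf t)$ exhibits it as the midpoint of two distinct points of $\mathbb S_{X,Y}$.

**Corollary 1.** *We have $g_0(X,Y)>0$ if and only if $\mathrm{nul}(\mathbf P)>0$.*

*Proof.* If $\mathrm{nul}(\mathbf P)=0$, a constant release is optimal by part 4. Otherwise, its posterior $\mathbf p_Y$ is not basic, so it is not optimal by part 2. ∎

The exchange of roles in part 4 also recovers the known cardinality bound for positive leakage [5].

**Corollary 2.** *For every $\epsilon\ge0$, some maximizer has $|\mathcal U|\le|\mathcal Y|+1$. In particular, Theorem 1 remains true if only finite release alphabets are allowed in (1).*

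*Proof.* See the Appendix. ∎

The next example illustrates part 4.

**Example 1.** Let $Y=(X,N)$, where $X$ and $N$ are independent fair bits, so that $\mathrm{nul}(\mathbf P)=2$. The basic points are the four pmfs $\mathbf p_{ab}$ that are uniform on $\{(0,a),(1,b)\}$, for $a,b\in\{0,1\}$. Each has entropy one. Uniform weights therefore solve the LP, but they use four letters.

For this release, the columns of $\mathbf P_{Y|U}$ satisfy $\mathbf p_{00}+\mathbf p_{11}=\mathbf p_{01}+\mathbf p_{10}$. The random pmf $W$ is uniform on $\{00,11\}$ or on $\{01,10\}$, each with probability $1/2$. These two realizations are the optimal releases $N$ and $N\oplus X$.

We now leave finite alphabets, with $g_\epsilon$ still defined by (1), and prove [1, Theorem 2]. The case $\epsilon=0$ is the Fourier argument of [1] in a shorter form. For $\epsilon>0$, an erasure, as in the linear lower bound of [5], replaces the analysis of fine quantizers.

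**Theorem 2.** *Let $(X,Y)$ be jointly Gaussian with correlation coefficient $\rho$, where $0<|\rho|<1$. Then $g_0(X,Y)=0$, and $g_\epsilon(X,Y)=\infty$ for every $\epsilon>0$.*

*Proof.* Rescale $X$ and $Y$ to be standard normal. For any release, the law of $X$ given $(Y,U)$ is $\mathcal N(\rho Y,1-\rho^2)$. Let $A$ be an event determined by $U$, and put $F=\mathbf 1_A-\Pr\{A\}$. Then

$$
\mathbb E\big[Fe^{j\omega X}\big]=e^{-(1-\rho^2)\omega^2/2}\,\mathbb E\big[Fe^{j\omega\rho Y}\big],\qquad\omega\in\mathbb R.
$$

If $U$ is independent of $X$, the left side vanishes. Since $\rho\neq0$, the measures $\Pr\{A,\,Y\in\cdot\}$ and $\Pr\{A\}\Pr\{Y\in\cdot\}$ have the same Fourier transform, so they are equal. Hence, $U$ is independent of $Y$.

For $\epsilon>0$, choose $\alpha\in(0,1]$ with $\alpha I(X;Y)\le\epsilon$, which is possible because $I(X;Y)<\infty$. Let $Y_M$ quantize $Y$ into $M$ equiprobable intervals. Using an independent coin, release $Y_M$ with probability $\alpha$ and an erasure symbol otherwise. Then $I(X;U)=\alpha I(X;Y_M)\le\epsilon$ and $I(Y;U)=\alpha\log M$. Now let $M\to\infty$. ∎

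The condition $|\rho|<1$ is implicit in [1]. It is necessary, since $|\rho|=1$ gives $I(Y;U)=I(X;U)$.

## IV. Non-private information vs. $g_0(X,Y)$

Let the alphabets be finite again, and let $Z$ be the label of the column $p_{X|Y}(\cdot|Y)$, with equal columns given the same label. Thus, $Z$ is a function of $Y$, and $\mathbf P_{X|Z}$ is $\mathbf P$ with repeated columns removed. The *non-private information* of [3] equals $D_X(Y)=H(Y)-H(Z)=H(Y|Z)$ by [3, Theorem 3].

The following identity implies [1, Theorem 3]. The auxiliary variable in its proof is that of the functional representation lemma [7], and it corresponds to the product weights used in [1].

**Theorem 3.** *We have*

$$
g_0(X,Y)=D_X(Y)+g_0(X,Z). \tag{6}
$$

*Consequently, $g_0(X,Y)\ge D_X(Y)$, with equality if and only if $\mathrm{nul}(\mathbf P_{X|Z})=0$.*

*Proof.* For any release, the law of $X$ given $(Y,U)$ depends only on $Z$, so $X-Z-U$ is a Markov chain. If $U$ is perfectly private, then

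$$
I(Y;U)=I(Z;U)+I(Y;U|Z)\le g_0(X,Z)+H(Y|Z).
$$

For the reverse inequality, let $U_0$ attain $g_0(X,Z)$. Independently of $(X,Z,U_0)$, draw $R=(R_z)_z$ with independent entries $R_z\sim p_{Y|Z}(\cdot|z)$. Set $Y=R_Z$ and $U=(U_0,R)$.

The pair $(X,Y)$ has the prescribed law, and $U$ is independent of $X$. The variables $(Y,U)$ and $(Z,U_0,R)$ determine each other. Given them, $X$ has pmf $p_{X|Z}(\cdot|Z)=p_{X|Y}(\cdot|Y)$, so $X-Y-U$ is a Markov chain. Given $R$, the variables $Y$ and $Z$ determine each other, so $H(Y|U)=H(Z|U)=H(Z|U_0)$. Therefore,

$$
I(Y;U)=H(Y)-H(Z|U_0)=H(Y|Z)+g_0(X,Z).
$$

This proves (6). The equality condition is Corollary 1 for the pair $(X,Z)$. ∎

In [1], the case $\mathrm{nul}(\mathbf P)=0$ is listed separately. It is included above, because $\mathbf P$ then has no repeated columns.

## V. Conclusions

The LP for perfect privacy and both size bounds on its solution follow from one fact: an optimal posterior uses only linearly independent columns, since otherwise more could be revealed with no extra leakage. Applied to $(X,Y)$, this fact gives the support bound and leaves finitely many posteriors, which yields the LP. Applied to $(Y,U)$, it gives the cardinality bound. The results of [1] on full data observation, on fixed release alphabets for continuous data, and on the slope of $g_\epsilon$ are not treated here.

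## Appendix: Proof of Corollary 2

First, let $U$ be a finite feasible release with posteriors $\mathbf t_u$, and put $h_u=H(\mathbf P\mathbf t_u)/|\mathcal X|\in[0,1]$. Let $V$ be a finite random variable whose pmf given $U=u$ is $\frac12(\mathbf t_u,\,h_u,\,1-h_u)$. The last row of $\mathbf P_{V|U}$ is a linear combination of the others, so $\mathrm{rank}(\mathbf P_{V|U})\le|\mathcal Y|+1$.

Apply parts 1 and 2 of Theorem 1 to $(V,U)$ at $\epsilon=0$. This gives a random pmf $W$ with mean $\mathbf p_U$ which a.s. has at most $|\mathcal Y|+1$ nonzero entries and satisfies $\mathbf P_{V|U}W=\mathbf p_V$. Replacing the weights $\mathbf p_U$ by $W$, with the posteriors unchanged, preserves $\mathbf p_Y$ and $H(X|U)$, and it preserves $H(Y|U)$ on average. Some realization thus gives a feasible release with at most $|\mathcal Y|+1$ letters and no less utility.

Next, let $U$ be any feasible release, with posterior $T$. Partition $\mathcal P(\mathcal Y)$ into finitely many Borel cells of diameter at most $1/k$, and let $U_k$ be the cell containing $T$. By data processing, $U_k$ is feasible. Its posterior $\mathbb E[T|U_k]$ is within $1/k$ of $T$, so $I(Y;U_k)\to I(Y;U)$ by uniform continuity of entropy.

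Hence, $g_\epsilon(X,Y)$ is the supremum over feasible releases with at most $|\mathcal Y|+1$ letters. Their weights and posteriors range over a compact set on which the utility is continuous, so this supremum is attained. ∎
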